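\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\GLpz}{\operatorname{GL}^{+}(2)}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CSO}{CSO}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Rank-one convex isochoric planar energies are polyconvex:\\
a short proof by means of a single null Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martin, Ghiba and Neff proved that rank-one convexity and polyconvexity coincide for objective, isotropic and isochoric energies on $\GLpz$, and characterized both properties in terms of the ratio of the singular values. We give a short, self-contained proof of their theorem. The only nontrivial implication is reduced to a tangent line in one variable and the inequality $x+\frac1x\geq2$, which together show that the null Lagrangian $2F_{11}-\det F$ supplies a supporting function at every matrix. No regularity of the energy is assumed. As an application of the method, we show that rank-one convexity implies polyconvexity even if isotropy is dropped.
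\\[1em]
\textbf{Mathematics Subject Classification}: 74B20, 49J45, 26B25
\\[1em]
\textbf{Key words}: polyconvexity, rank-one convexity, null Lagrangian, isochoric energies, linear distortion, planar elasticity
\end{abstract}

\tableofcontents

\section{Introduction}
In planar hyperelasticity, a material is described by an energy $W\colon\GLpz\to\R$ on the set $\GLpz$ of real $2\times2$-matrices with positive determinant. The energy is called \emph{objective}, \emph{isotropic} or \emph{isochoric} if, respectively,
\[
	W(Q\,F)=W(F)\,,\qquad W(F\,Q)=W(F)\qquad\text{or}\qquad W(a\,F)=W(F)
\]
for all $F\in\GLpz$, $Q\in\SO(2)$ and $a\in\R^+=(0,\infty)$. Taken together, the three conditions say that $W(AFB)=W(F)$ for all $A,B$ in the conformal group $\CSO(2)=\R^+\cdot\SO(2)$.

We call $W$ \emph{rank-one convex} if it is convex along each segment in $\GLpz$ whose direction is a matrix of rank one, and \emph{polyconvex} \cite{Ball} if
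\[
	W(F)=P(F,\det F)\quad\text{on }\GLpz\qquad\text{for some convex }\;P\colon\R^{2\times2}\times\R\to\R\cup\{+\infty\}\,.
\]
An affine function of $(F,\det F)$ is called \emph{polyaffine}, or a \emph{null Lagrangian}.

Morrey's quasiconvexity \cite{Morrey} lies between these two convexity properties. For larger matrices it is strictly stronger than rank-one convexity \cite{Sverak,ABGP}, and already for $2\times2$-matrices it is strictly weaker than polyconvexity \cite{AD}. This explains the interest in classes of energies for which rank-one convexity does imply polyconvexity. Martin, Ghiba and Neff \cite[Theorem 3.3]{MGN} showed that the objective, isotropic and isochoric energies on $\GLpz$ form such a class. Their theorem was later used to compute quasiconvex envelopes \cite{MVGSN}, and related results are available for isotropic energies on $\SL(2)$ \cite{GMN} and for homogeneous isotropic integrands \cite{GK}.

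In \cite{MGN}, the step which produces polyconvexity is delegated to two lemmas by Ghiba, Neff and \v{S}ilhav\'y \cite[Lemmas 3.1 and 3.2]{GNS}; see also \cite[Section 3]{MVGN}. This argument, the simplest one known to us, proceeds in stages. The joint convexity of $(x,\delta)\mapsto x^2/\delta$ is read off from its Hessian. It is combined with the convexity of the largest singular value to show that the ratio of the singular values is polyconvex. A composition rule for polyconvex functions then transfers this property to $W$.

Here we replace these stages by one chain of inequalities. By invariance, every matrix can be moved to the ray of matrices $\diag(t,1)$ with $t\geq1$. We take a tangent line to the energy along this ray and substitute
\begin{equation}\label{eq:L}
	L(F):=2\,F_{11}-\det F
\end{equation}
for its variable. The result is a null Lagrangian which touches $W$ from below, and this is all that polyconvexity requires. The complete proof is contained in Sections \ref{sec:prelim} and \ref{sec:main}. In Section \ref{sec:aniso}, which is not needed for that proof, the same function $L$ is used to remove the assumption of isotropy. To our knowledge, this extension is new.

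The ingredients have precedents. Supporting polyaffine functions are a standard tool \cite[Chapter 5]{Dacorogna}, and Conti, De Lellis, M\"uller and Romeo \cite[Remark 1]{CDMR} combined them with rotational invariance. Lemma \ref{lemma:L} is a pointwise relative of Gr\"otzsch's length--area argument and can be viewed as one tangent plane of $x^2/\delta$; estimates of this kind are common in the theory of mappings of finite distortion \cite{IM,AIMO}. The four easy implications in Theorem \ref{theorem:main} are treated essentially as in \cite{MGN}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Polyconvexity via supporting functions}
Suppose that for each $F_0\in\GLpz$ there is an affine function $p_{F_0}$ on $\R^{2\times2}\times\R$ with
\begin{equation}\label{eq:support}
	W(F)\geq p_{F_0}(F,\det F)\quad\text{for all }F\in\GLpz\,,\qquad\text{with equality at }F=F_0\,.
\end{equation}
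Then $W$ is polyconvex: the supremum $P=\sup_{F_0}p_{F_0}$ of affine functions is convex, and $W(F)=P(F,\det F)$.

\subsection{A lower bound for the ratio of singular values}
By the singular value decomposition, each $F\in\GLpz$ is of the form $Q_1\diag(\lambda_1,\lambda_2)\,Q_2$ with $Q_1,Q_2\in\SO(2)$ and $\lambda_1\geq\lambda_2>0$. We write $K(F):=\lambda_1/\lambda_2\geq1$. Choosing $A=Q_1^T/\lambda_2$ and $B=Q_2^T$, we see that
\begin{equation}\label{eq:normalForm}
	A\,F\,B=\diag(K(F),1)\qquad\text{for suitable }A,B\in\CSO(2)\,.
\end{equation}

\begin{lemma}\label{lemma:L}
The inequality $K(F)\geq L(F)$ holds for all $F\in\GLpz$, and both sides are equal to $t$ if $F=\diag(t,1)$ with $t\geq1$.
\end{lemma}
\begin{proof}
The second claim is immediate. Since $\lambda_1\geq|Fe_1|\geq F_{11}$, the first one follows from
\[
	K(F)+\det F=\lambda_1\Big(\frac{1}{\lambda_2}+\lambda_2\Big)\geq2\,\lambda_1\geq2\,F_{11}\,.\qedhere
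\]
\end{proof}

\section{Rank-one convexity and polyconvexity of isotropic isochoric energies}\label{sec:main}
For an objective, isotropic and isochoric energy $W$ and $x,y,t\in\R^+$, let
\[
	g(x,y):=W(\diag(x,y))\qquad\text{and}\qquad h(t):=W(\diag(t,1))\,.
\]
By \eqref{eq:normalForm} we have $W=h\circ K$. Since $K$ takes the same value at $\diag(t,1)$ and $\diag(1/t,1)$, it follows that $h(t)=h(1/t)$. Hence
\begin{equation}\label{eq:representation}
	W(F)=g(\lambda_1,\lambda_2)=h\Big(\frac{\lambda_1}{\lambda_2}\Big)=h\Big(\frac{\lambda_2}{\lambda_1}\Big)
\end{equation}
whenever $F\in\GLpz$ has the singular values $\lambda_1,\lambda_2$, in either order. Inserting diagonal matrices shows that no other functions $g,h$ satisfy \eqref{eq:representation}.

\begin{theorem}[Martin, Ghiba and Neff \cite{MGN}]\label{theorem:main}
For an objective, isotropic and isochoric energy $W\colon\GLpz\to\R$ with the representations \eqref{eq:representation}, the following five statements are equivalent:
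\begin{itemize}
\item[i)] $W$ is polyconvex,
\item[ii)] $W$ is rank-one convex,
\item[iii)] $g$ is convex in each of its two variables separately,
\item[iv)] $h$ is convex on $\R^+$,
\item[v)] $h$ is convex and non-decreasing on $[1,\infty)$.
\end{itemize}
\end{theorem}
\begin{proof}
i) $\Rightarrow$ ii): If $H$ has rank one, then $s\mapsto\det(F+sH)$ is affine, because the coefficient of $s^2$ is $\det H=0$. Thus $s\mapsto P(F+sH,\det(F+sH))$ is convex.

\smallskip\noindent
ii) $\Rightarrow$ iii): Varying either $x$ or $y$ moves $\diag(x,y)$ in a rank-one direction.

\smallskip\noindent
iii) $\Rightarrow$ iv): We have $h=g(\,\cdot\,,1)$.

\smallskip\noindent
iv) $\Rightarrow$ v): If $1\leq s\leq t$, then $s\in[1/t,t]$ and therefore $h(s)\leq\max\{h(1/t),h(t)\}=h(t)$.

\smallskip\noindent
v) $\Rightarrow$ i): Given $F_0\in\GLpz$, use \eqref{eq:normalForm} to choose $A,B\in\CSO(2)$ and $t\geq1$ with $AF_0B=\diag(t,1)$. By v), the restriction of $h$ to $[1,\infty)$ has a supporting line at $t$ with slope $c\geq0$ (for $t=1$, take $c=0$). Thus, by Lemma \ref{lemma:L},
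\begin{equation}\label{eq:chain}
	W(F)=h\big(K(AFB)\big)\;\geq\;h(t)+c\,\big(K(AFB)-t\big)\;\geq\;h(t)+c\,\big(L(AFB)-t\big)
\end{equation}
for all $F\in\GLpz$, with equality at $F=F_0$. As $L(AFB)=2\,(AFB)_{11}-\det(AB)\det F$ is linear in $(F,\det F)$, this is \eqref{eq:support}.
\end{proof}

\begin{remark}
No function of several variables has to be checked for convexity in this proof, and $h$ is never composed with a function of independent arguments $(X,\delta)$. In particular, the issue that the quotient $\|X\|_{\mathrm{op}}^2/\delta$ of the earlier approach can leave the interval $[1,\infty)$ for $\delta\neq\det X$ does not arise. Moreover, \eqref{eq:chain} gives the supporting null Lagrangians explicitly.
\end{remark}

\section{Application to anisotropic energies}\label{sec:aniso}
Without isotropy, $W$ is no longer a function of $K$, so it cannot be treated by composing $K$ with a scalar function. However, $L$ still provides the supporting functions. Below, $\id$ is the identity matrix, $(a\otimes b)_{ij}=a_ib_j$, and $\langle\cdot,\cdot\rangle$ is the Euclidean inner product of vectors or matrices.

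\begin{proposition}
An objective and isochoric energy $W\colon\GLpz\to\R$ is polyconvex if and only if it is rank-one convex.
\end{proposition}
\begin{proof}
The implication i) $\Rightarrow$ ii) above did not use any invariance. Conversely, let $W$ be rank-one convex. Substituting $FM$ for $F$, with $M\in\GLpz$ fixed, preserves both the hypotheses and the class of polyaffine functions. It is therefore enough to verify \eqref{eq:support} for $F_0=\id$.

For $F\in\GLpz$, let
\[
	A_F:=\frac{1}{\det F}\begin{pmatrix}F_{11}&F_{21}\\-F_{21}&F_{11}\end{pmatrix}\in\CSO(2)\,,\qquad
	v(F):=\Big(\frac{|Fe_1|^2}{\det F}-1\,,\;\frac{\langle Fe_1,Fe_2\rangle}{\det F}\Big)\,.
\]
Multiplying out, we find
\begin{equation}\label{eq:triangular}
	A_F\,F=\id+e_1\otimes v(F)\qquad\text{and}\qquad v_1(F)-\big(L(F)-1\big)=\frac{|Fe_1-(\det F)\,e_1|^2}{\det F}\geq0\,.
\end{equation}
By rank-one convexity, $u\mapsto W(\id+e_1\otimes u)$ is convex on the half-plane $\{u_1>-1\}$, so it has a subgradient $\zeta\in\R^2$ at $0$. Since $W(F)=W(A_FF)$, this gives $W(F)\geq W(\id)+\langle\zeta,v(F)\rangle$ on $\GLpz$.

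Now let $H$ have rank at most one, with $\det(\id+H)>0$. The determinant is affine on the segment from $\id$ to $\id+H$, so this segment lies in $\GLpz$. Hence, for $0<\varepsilon\leq1$,
\[
	W(\id+H)-W(\id)\;\geq\;\frac{W(\id+\varepsilon H)-W(\id)}{\varepsilon}\;\geq\;\frac{\langle\zeta,v(\id+\varepsilon H)\rangle}{\varepsilon}\,.
\]
As $v(\id+\varepsilon H)=\varepsilon\,(H_{11}-H_{22},\,H_{12}+H_{21})+O(\varepsilon^2)$, the limit $\varepsilon\to0$ yields
\begin{equation}\label{eq:cone}
	W(\id+H)\geq W(\id)+\langle S,H\rangle\,,\qquad\text{where }\;S:=\begin{pmatrix}\zeta_1&\zeta_2\\ \zeta_2&-\zeta_1\end{pmatrix}.
\end{equation}

The matrix $S$ is symmetric and trace-free, so $S=Q\diag(c,-c)\,Q^T$ with $c\geq0$ and $Q\in\SO(2)$. Given $F\in\GLpz$, set $G:=Q^TFQ$ and $H:=Q\,(e_1\otimes v(G))\,Q^T$. Then $\langle S,H\rangle=c\,v_1(G)$, and \eqref{eq:triangular} shows that $\id+H=(QA_GQ^T)\,F$, where $QA_GQ^T\in\CSO(2)$. Therefore, by \eqref{eq:cone} and \eqref{eq:triangular},
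\[
	W(F)=W(\id+H)\;\geq\;W(\id)+c\,v_1(G)\;\geq\;W(\id)+c\,\big(L(Q^TFQ)-1\big)\,.
\]
The right-hand side is polyaffine in $F$ and equals $W(\id)$ at $F=\id$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{ABGP}
A.~Agazzi, G.~Bruno, A.~Guerra, and F.~Pasqualotto.
\newblock Morrey's problem in $\R^{2\times4}$ and $\R^{3\times3}_{\mathrm{sym}}$.
\newblock {\em Preprint arXiv:2608.12298}, 2026.

\bibitem{AD}
J.-J. Alibert and B.~Dacorogna.
\newblock An example of a quasiconvex function that is not polyconvex in two dimensions.
\newblock {\em Arch. Ration. Mech. Anal.}, 117:155--166, 1992.

\bibitem{AIMO}
K.~Astala, T.~Iwaniec, G.J. Martin, and J.~Onninen.
\newblock Extremal mappings of finite distortion.
\newblock {\em Proc. London Math. Soc.}, 91:655--702, 2005.

\bibitem{Ball}
J.M. Ball.
\newblock Convexity conditions and existence theorems in nonlinear elasticity.
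\newblock {\em Arch. Ration. Mech. Anal.}, 63:337--403, 1977.

\bibitem{CDMR}
S.~Conti, C.~De~Lellis, S.~M\"uller, and M.~Romeo.
\newblock Polyconvexity equals rank-one convexity for connected isotropic sets in $\mathbb{M}^{2\times2}$.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 337:233--238, 2003.

\bibitem{Dacorogna}
B.~Dacorogna.
\newblock {\em Direct Methods in the Calculus of Variations}.
\newblock Springer, second edition, 2008.

\bibitem{GMN}
I.-D. Ghiba, R.J. Martin, and P.~Neff.
\newblock Rank-one convexity implies polyconvexity in isotropic planar incompressible elasticity.
\newblock {\em arXiv:1609.01339}, 2016.

\bibitem{GNS}
I.-D. Ghiba, P.~Neff, and M.~\v{S}ilhav\'y.
\newblock The exponentiated Hencky-logarithmic strain energy. Improvement of planar polyconvexity.
\newblock {\em Int. J. Non-Linear Mech.}, 71:48--51, 2015. arXiv:1501.06780.

\bibitem{GK}
A.~Guerra and J.~Kristensen.
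\newblock Automatic quasiconvexity of homogeneous isotropic rank-one convex integrands.
\newblock {\em Arch. Ration. Mech. Anal.}, 245:479--500, 2022.

\bibitem{IM}
T.~Iwaniec and G.J. Martin.
\newblock {\em Geometric Function Theory and Non-linear Analysis}.
\newblock Oxford University Press, 2001.

\bibitem{MGN}
R.J. Martin, I.-D. Ghiba, and P.~Neff.
\newblock Rank-one convexity implies polyconvexity for isotropic, objective and isochoric elastic energies in the two-dimensional case.
\newblock {\em arXiv:1507.00266}, 2015.

\bibitem{MVGN}
R.J. Martin, J.~Voss, I.-D. Ghiba, and P.~Neff.
\newblock Rank-one convexity vs.\ ellipticity for isotropic functions.
\newblock {\em arXiv:2008.11631}, 2020.

\bibitem{MVGSN}
R.J. Martin, J.~Voss, I.-D. Ghiba, O.~Sander, and P.~Neff.
\newblock The quasiconvex envelope of conformally invariant planar energy functions in isotropic hyperelasticity.
\newblock {\em arXiv:1901.00058}, 2019.

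\bibitem{Morrey}
C.B. Morrey.
\newblock Quasi-convexity and the lower semicontinuity of multiple integrals.
\newblock {\em Pacific J. Math.}, 2:25--53, 1952.

\bibitem{Sverak}
V.~\v{S}ver\'ak.
\newblock Rank-one convexity does not imply quasiconvexity.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 120:185--189, 1992.

\end{thebibliography}
\end{footnotesize}
\end{document}
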